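\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Wiso}{W^{2,2}_{\mathrm{iso}}}
\newcommand{\Qi}{Q_2^{\mathrm{inc}}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Eel}{E^{\mathrm{el}}}
\newcommand{\Eex}{E^{\mathrm{exc}}}
\newcommand{\Ema}{E^{\mathrm{mag}}}
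\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title[Incompressible magnetoelastic plates]{Kirchhoff and von K\'arm\'an theories for incompressible magnetoelastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive plate theories by $\Gamma$-convergence for an incompressible magnetoelastic body of thickness $h$ whose magnetization is defined on the deformed configuration. We treat elastic energies of order $h^\beta$ for every $\beta\ge2$ and assume only quadratic growth. Earlier results required $\beta>6$ and growth of order $p>3$. In the bending regime $\beta=2$, the lower bound holds for all limiting surfaces, and it is attained for embedded surfaces and their strong limits.
\end{abstract}
\maketitle

\section{Introduction}

A magnetoelastic body changes shape when its magnetization is reoriented, and the magnetization responds in turn to strain. The effect is especially useful in thin specimens, which undergo large rotations at little elastic cost. In Brown's theory \cite{Brown}, the deformation is defined on the reference configuration and the magnetization on the deformed one. The energy is therefore partly Lagrangian and partly Eulerian, and the domain of the magnetization is one of the unknowns. Minimizers were obtained in \cite{RL,KSZ,BHM}, among other works.

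Without the coupling, thin bodies are well understood. Friesecke, James and M\"uller \cite{FJM1,FJM2} showed that an elastic energy per unit volume of order $h^\beta$, where $h$ is the thickness, leads to the Kirchhoff theory for $\beta=2$, to the linearized Kirchhoff theory for $2<\beta<4$, to the von K\'arm\'an theory for $\beta=4$, and to its linearization for $\beta>4$. Incompressible materials were treated in \cite{CD,LC}. For rigid ferromagnetic films, the stray field energy reduces to a local term that penalizes the normal component of the magnetization \cite{GJ,Carbou,DF}.

For the coupled problem, reduced models have been derived from linearized magnetoelasticity \cite{KSZa} and, in the membrane regime, from an energy with second gradients \cite{DKPS}. The work closest to ours is that of Bresciani \cite{B}. He obtained the linearized von K\'arm\'an theory for incompressible plates, assuming that the elastic energy density has growth of order $p>3$ and that $\beta>2p$. Bresciani and Kru\v z\'ik \cite{BK} treated compressible plates with magnetostriction, loads and evolution, for $p>3$ and $\beta>\max\{6,p\}$. Tasso and Unterberger \cite{TU} extended \cite{B} to shallow shells, again for $p>3$ and $\beta>2p$. All three papers need $\beta>6$, because they show that the deformed plate contains a flat cylinder of height comparable to $h$. This fails as soon as the deflection exceeds the thickness. The regimes $\beta\le 6$ and the exponent $p=2$ are left open there.

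We remove both restrictions for the model of \cite{B}. Let $S\subset\R^2$ and $\Omega_h:=S\times(-h/2,h/2)$. A volume-preserving, almost everywhere injective deformation $w\colon\Omega_h\to\R^3$ and a magnetization $m\colon w(\Omega_h)\to\Sph$ have energy
\begin{equation}\label{eq:intro}
\mathcal E_h(w,m):=\frac1{h^\beta}\int_{\Omega_h}W(\nabla w,m\circ w)\,dX+\alpha\int_{w(\Omega_h)}|\nabla m|^2\,d\xi+\frac12\int_{\R^3}|\nabla\psi_m|^2\,d\xi .
\end{equation}
The three terms are the \emph{elastic}, the \emph{exchange} and the \emph{magnetostatic energy}. Here $\alpha>0$, and $\psi_m$ solves $\Delta\psi_m=\operatorname{div}(\chi_{w(\Omega_h)}m)$ in $\R^3$. The only growth condition is $W(F,\nu)\ge c\dist^2(F;SO(3))$, so that neo-Hookean materials are included. Our results are Theorems \ref{thm:lower} and \ref{thm:upper}. In short, they read as follows.

\begin{theorem*}[Main results]
Let $\beta\ge2$. As $h\to0^+$, the functionals $h^{-1}\mathcal E_h$ converge, in the sense of $\Gamma$-convergence, to the following energies, in which $\lambda\in W^{1,2}(S;\Sph)$.
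\begin{enumerate}
\item[(i)] For $\beta=2$, on isometric immersions $y\in W^{2,2}(S;\R^3)$ with normal $b_y$, frame $R_y=(\nabla'y|b_y)$ and second fundamental form $\II_y$,
\[
\frac1{24}\int_S\Qi(\II_y,R_y^\top\lambda)\,dx'+\alpha\int_S|\nabla'\lambda|^2\,dx'+\frac12\int_S(\lambda\cdot b_y)^2\,dx'.
\]
The lower bound holds for all $y$, and the upper bound for all $W^{2,2}$-limits of isometric embeddings.
\item[(ii)] For $2<\beta<4$ and $S$ simply connected, on functions $v\in W^{2,2}(S)$ with $\det(\nabla')^2v=0$,
\[
\frac1{24}\int_S\Qi((\nabla')^2v,\lambda)\,dx'+\alpha\int_S|\nabla'\lambda|^2\,dx'+\frac12\int_S|\lambda^3|^2\,dx'.
\]
\item[(iii)] For $\beta\ge4$, on all $(u,v)\in W^{1,2}(S;\R^2)\times W^{2,2}(S)$, the expression in (ii) plus $\frac12\int_S\Qi(e,\lambda)\,dx'$. Here $e=\sym\nabla'u+\frac12\nabla'v\otimes\nabla'v$ if $\beta=4$, and $e=\sym\nabla'u$ if $\beta>4$.
\end{enumerate}
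\end{theorem*}

The quadratic form $\Qi$ is defined in \eqref{eq:Q2}. For $\beta\geq4$ we also allow a spontaneous strain depending on the magnetization, an isochoric version of the one in \cite{BK}. The main theorems of \cite{B} correspond to $\beta>2p>6$, with no spontaneous strain.

The image of a deformation in $W^{1,2}$ need not be open, so the exchange energy has to be given a meaning. We require $m\circ w\in W^{1,1}$ and define $\nabla m$ by the chain rule. This class contains every finite-energy state of \cite{B}, as well as the Sobolev magnetizations on the image of a $W^{1,2}$-homeomorphism with the Lusin property (Proposition \ref{prop:euler}). Our recovery sequences consist of smooth embeddings. Hence the results also hold in each of these smaller, Eulerian classes.

Three arguments replace the inner approximation by cylinders. The first concerns the states of \cite{B}, whose deformations are not assumed to be homeomorphisms. A capacity estimate shows that almost every line of the reference configuration is mapped away from the image of the boundary (Lemma \ref{lem:lines}). The estimate is in the spirit of the bounds on the non-injectivity set in \cite{Sverak}. It yields the chain rule for $m\circ w$, after which compactness is short. Working with the pulled-back field is not new: it is done for the bending of nematic plates in \cite{BGNPP}, with growth of order greater than $4$ and without stray field or global injectivity, and for linearization in \cite{AKM}.

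The second argument identifies the magnetostatic energy. We pull back both parts of the Helmholtz decomposition of the magnetization, and show by a div--curl argument that their potentials have no tangential derivatives in the limit. This uses no information on the shape of the deformed set, and it applies when different parts of the plate touch.

The third argument gives the recovery sequences in all regimes at once. We mollify the mid-surface at scale $h$ and control its metric by a commutator estimate of the type used in \cite{CET,CDS}. We then restore incompressibility by reparametrizing the normal fibres, an idea of Conti and Dolzmann \cite{CD}. No density theorem for smooth isometries is needed.

Some questions remain. For $\beta=2$ we do not determine the $\Gamma$-limit at isometries that are not limits of embeddings. Describing non-interpenetration in the thin limit is an open problem even without magnetization; see \cite{OR,BCHK}. We also do not treat compressible materials, loads or evolution, for which we refer to \cite{BK}.

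Section \ref{sec:prelim} collects the tools, and Section \ref{sec:setting} contains the model and the precise statements. The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. Section \ref{sec:gamma} deduces the $\Gamma$-convergence.

\subsection*{Notation and conventions}
The set $S\subset\R^2$ is a bounded connected Lipschitz domain, $I:=(-1/2,1/2)$ and $\Omega:=S\times I$. We write $x=(x',x_3)$, $z_0(x):=(x',0)$, $\nabla':=(\partial_1,\partial_2)$ and $\nabla_h:=(\nabla'|h^{-1}\partial_3)$. Functions on $S$ are regarded as functions on $\Omega$. The upper left $2\times2$ block of $G\in\R^{3\times3}$ is $G''$, and $|A|$ is the Lebesgue measure of a set $A$. The space $\dot H^1(\R^3)$ consists of all $a\in L^6(\R^3)$ with $\nabla a\in L^2$. In it, $C_c^\infty$ is dense and $\|a\|_{L^6}\le C\|\nabla a\|_{L^2}$. The thickness $h\in(0,1]$ tends to zero along a sequence, $\beta\ge2$ is fixed, and
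\[
\eps:=h^{\beta/2},\qquad \delta:=h^{\beta/2-1},\qquad\text{so that}\quad \eps=h\delta\le h .
\]

\section{Preliminary results}\label{sec:prelim}

We first recall two results on elastic plates. Let $\Wiso$ be the set of $y\in W^{2,2}(S;\R^3)$ with $(\nabla'y)^\top\nabla'y=\Id$. For such maps we put
\[
b_y:=\partial_1y\times\partial_2y,\qquad R_y:=(\nabla'y|b_y),\qquad \II_y:=(\nabla'y)^\top\nabla'b_y .
\]
The averaged displacements of $y\colon\Omega\to\R^3$ are
\[
\cU_h(y):=\frac1\eps\int_I(y'-x')\,dx_3,\qquad \cV_h(y):=\frac1\delta\int_Iy^3\,dx_3 .
\]
We set $e(u,v):=\sym\nabla'u+\frac12\nabla'v\otimes\nabla'v$ if $\beta=4$, and $e(u,v):=\sym\nabla'u$ if $\beta>4$.

\begin{proposition}[Compactness of deformations \cite{FJM1,FJM2}]\label{prop:FJM}
Let $y_h\in W^{1,2}(\Omega;\R^3)$ satisfy $\int_\Omega\dist^2(\nabla_hy_h;SO(3))\,dx\le C\eps^2$. There are $Q_h\in SO(3)$, $c_h\in\R^3$ and measurable maps $R_h\colon S\to SO(3)$ such that, along a subsequence, $\tilde y_h:=Q_h^\top y_h-c_h$ satisfies
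\[
\tilde y_h\to y\ \text{in }W^{1,2},\qquad \nabla_h\tilde y_h\to R\ \text{and}\ R_h\to R\ \text{in }L^2,\qquad G_h:=\frac{R_h^\top\nabla_h\tilde y_h-\Id}{\eps}\wk G\ \text{in }L^2 .
\]
Moreover, $G''(x)=G_0(x')+x_3B(x')$, and the following holds.
\begin{enumerate}
\item[(a)] If $\beta=2$, one can take $Q_h=\Id$, and $y\in\Wiso$, $R=R_y$, $B=\II_y$.
\item[(b)] If $\beta>2$, then $y=z_0$, $R=\Id$, $\cV_h(\tilde y_h)\to v$ in $W^{1,2}(S)$ with $v\in W^{2,2}(S)$, and $B=-(\nabla')^2v$. If $\beta<4$, then $\det(\nabla')^2v=0$. If $\beta\ge4$, then $\cU_h(\tilde y_h)\wk u$ in $W^{1,2}(S;\R^2)$ and $\sym G_0=e(u,v)$.
\end{enumerate}
\end{proposition}

See \cite[Theorems 4.1 and 6.1]{FJM1} and \cite[Theorem 6, Lemmas 1 and 2, Proposition 9]{FJM2}. In (a), the formula for $G''$ does not depend on how $R_h$ is constructed. It follows by passing to the limit, for $i=1,2$, in the identity
\[
R_h\big(G_h(x',x_3+t)-G_h(x',x_3)\big)e_i=\partial_i\int_0^th^{-1}\partial_3y_h(x',x_3+s)\,ds .
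\]

\begin{proposition}[Degenerate Hessians {\cite[Theorems 7 and 10]{FJM2}}]\label{prop:MA}
Let $S$ be simply connected, and let $v\in W^{2,2}(S)$ satisfy $\det(\nabla')^2v=0$.
\begin{enumerate}
\item[(a)] There are $v_k\in W^{2,2}(S)\cap W^{1,\infty}(S)$ with $\det(\nabla')^2v_k=0$ and $v_k\to v$ in $W^{2,2}(S)$.
\item[(b)] If $v\in W^{1,\infty}(S)$, then for small $\delta>0$ there are maps $U_\delta$, bounded in $W^{2,2}(S;\R^2)$, such that $(x'+\delta^2U_\delta,\delta v)\in\Wiso$.
\end{enumerate}
\end{proposition}

We turn to deformed configurations. Define
\[
\cY_h:=\{y\in W^{1,2}(\Omega;\R^3):\ \det\nabla_hy=1\text{ a.e.},\ y\text{ is a.e. injective}\}.
\]
Let $y\in\cY_h$. By the area formula for Sobolev maps \cite{Haj}, there is a $\sigma$-compact set $\Omega_0\subset\Omega$ of full measure, on which $y$ is injective, such that $D^y:=y(\Omega_0)$ is a Borel set and
\begin{equation}\label{eq:cov}
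\int_\Omega f\circ y\,dx=\frac1h\int_{D^y}f\,d\xi\qquad\text{for every Borel function }f\ge0 .
\end{equation}
This formula determines $D^y$ up to a null set. It gives $|D^y|=h|S|$, and shows that preimages of null sets are null.

Let $U\subset\R^3$ be open. We say that $y$ \emph{maps almost every line into $U$} if it has a representative with the following property: for almost every line $\ell$ parallel to a coordinate axis, $y|_{\ell\cap\Omega}$ is locally absolutely continuous and takes values in $U$.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $y\in\cY_h$. Suppose either that $a\in\dot H^1(\R^3)$, or that $a\in W^{1,2}(U)$ and $y$ maps almost every line into $U$. Then $a\circ y\in W^{1,1}(\Omega)$ and $\nabla_h(a\circ y)=(\nabla a\circ y)\nabla_hy$.
\end{lemma}

\begin{proof}
Approximate $a$ in its space by $a_k\in C_c^\infty(\R^3)$, respectively by $a_k\in C^\infty(U)\cap W^{1,2}(U)$. On almost every line, $a_k\circ y$ is locally absolutely continuous and the chain rule holds. By \eqref{eq:cov}, $a_k\circ y\in L^2(\Omega)$ and $(\nabla a_k\circ y)\nabla y\in L^1(\Omega)$. So the claim holds for $a_k$. Again by \eqref{eq:cov}, $a_k\circ y\to a\circ y$ and $\nabla a_k\circ y\to\nabla a\circ y$ in $L^2(\Omega)$, and we can pass to the limit.
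\end{proof}

If $y\in\cY_h\cap W^{1,p}$ with $p>3$, we use the representative that is continuous on $\overline\Omega$. It has the Lusin property (N), that is, it maps null sets to null sets \cite{MM}. For every Lipschitz domain $V\subset\Omega$, the set $y(V)\setminus y(\partial V)$ is open \cite[Section 2]{B}. In \cite{B}, magnetizations are defined on
\[
\Omega^y:=y(\Omega)\setminus y(\partial\Omega),
\]
which equals $D^y$ up to a null set. Interior points of $\Omega$ may be mapped to $y(\partial\Omega)$. The next lemma shows that $m\circ y$ cannot jump across the set of these points.

\begin{lemma}[Lines and the deformed boundary]\label{lem:lines}
Let $y\in\cY_h\cap W^{1,p}(\Omega;\R^3)$ with $p>3$. Then $y$ maps almost every line into $\Omega^y$.
\end{lemma}

\begin{proof}
The set $Z:=\{x\in\Omega:y(x)\in y(\partial\Omega)\}$ is relatively closed in $\Omega$. It suffices to show that almost every line misses a given compact set $Z_0\subset Z$. Put $r_0:=\frac12\dist(Z_0;\partial\Omega)$. Constants in this proof may depend on $y$, $h$ and $Z_0$.

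\textbf{Step 1.} Let $x_0\in Z_0$, $\xi:=y(x_0)$ and $V:=B(x_0,r)$ with $0<r\le r_0$. We claim that $\xi\in y(\partial V)$. Otherwise $y(V)$ contains an open neighbourhood $N$ of $\xi$. Since $\xi\in y(\partial\Omega)$, the open set $O:=\{x\in\Omega\setminus\overline V:y(x)\in N\}$ is not empty. By injectivity on $\Omega_0$, we have $y(O\cap\Omega_0)\subset y(V\setminus\Omega_0)$, which is a null set. Then \eqref{eq:cov} gives $|O|=0$, a contradiction.

\textbf{Step 2.} We claim that, for all $\xi\in y(Z_0)$ and all $\rho>0$ below a threshold independent of $\xi$,
\begin{equation}\label{eq:density}
\int_{\{|y-\xi|<\rho\}}|\nabla y|^3\,dx\ge c\rho^{3/2}.
\end{equation}
Let $\xi=y(x_0)$ with $x_0\in Z_0$. Set $f:=(1-|y-\xi|/\rho)_+$ and $\Sigma_r:=\partial B(x_0,r)$. By \eqref{eq:cov}, $|\{f>0\}|\le C\rho^3$. Hence, for a set of radii $r\in(r_0/2,r_0)$ of measure at least $r_0/4$, we have $f\in W^{1,3}(\Sigma_r)$ and $\mathcal H^2(\Sigma_r\cap\{f>0\})\le C\rho^3$.

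By Step 1, $f=1$ at some point of such a sphere. For small $\rho$, the bound on the area shows that $f=0$ at a point of $\Sigma_r$ within distance $C\rho^{3/2}$ of that point. Morrey's inequality on $\Sigma_r$, with H\"older exponent $1/3$, gives $1\le C\rho^{1/2}\|\nabla f\|_{L^3(\Sigma_r)}$. Integrating in $r$, we obtain $\int_\Omega|\nabla f|^3\,dx\ge c\rho^{-3/2}$. Since $|\nabla f|\le\rho^{-1}|\nabla y|\chi_{\{f>0\}}$, this proves \eqref{eq:density}.

\textbf{Step 3.} Set
\[
T_\rho:=\{x\in\Omega:\dist(y(x);y(Z_0))<\rho\},\qquad \tau_\rho:=\int_{T_\rho}|\nabla y|^3\,dx .
\]
As $\rho\to0^+$, the sets $T_\rho$ decrease to the preimage of $y(Z_0)\subset y(\partial\Omega)$, which is null. Thus $\tau_\rho\to0$.

Choose a maximal family $\xi_1,\dots,\xi_n\in y(Z_0)$ with mutual distances at least $2\rho$. The balls $B(\xi_i,\rho)$ are disjoint, so $n\rho^{3/2}\le C\tau_\rho$ by \eqref{eq:density}. The balls $B(\xi_i,3\rho)$ cover $y(T_\rho)$, so $|T_\rho|\le Cn\rho^3\le C\tau_\rho\rho^{3/2}$ by \eqref{eq:cov}. The continuous function $g_\rho:=(1-\dist(y;y(Z_0))/\rho)_+$ equals $1$ on $Z_0$, and
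\[
\|g_\rho\|_{L^1}\le|T_\rho|\to0,\qquad \|\nabla g_\rho\|_{L^1}\le\rho^{-1}\tau_\rho^{1/3}|T_\rho|^{2/3}\le C\tau_\rho\to0 .
\]
By Fubini's theorem, along a subsequence, $g_\rho\to0$ in $W^{1,1}(\ell\cap\Omega)$ for almost every line $\ell$ parallel to an axis. The convergence is then locally uniform on $\ell\cap\Omega$, so $\ell$ misses $Z_0$.
\end{proof}

\section{Setting of the problem and main results}\label{sec:setting}

\subsection{Setting of the problem}
Let $W\colon\R^{3\times3}\times\Sph\to[0,+\infty]$ be a Borel function. We assume that, for all $F,G\in\R^{3\times3}$, $R\in SO(3)$ and $\nu\in\Sph$,
\begin{align}
\textbf{(frame indifference)}\quad&W(RF,R\nu)=W(F,\nu),\label{W1}\\
\textbf{(growth)}\quad&W(F,\nu)\ge c\dist^2(F;SO(3)),\label{W2}\\
\textbf{(expansion)}\quad&\big|W(\Id+G,\nu)-\tfrac12Q_3(G,\nu)\big|\le\omega(|G|)\,|G|^2 .\label{W3}
\end{align}
Here $c>0$, $Q_3(G,\nu)=\mathbb C^\nu G:G$ with $\mathbb C^\nu$ symmetric and continuous in $\nu$, and $\omega\colon[0,\infty)\to[0,+\infty]$ is nondecreasing with $\omega(0^+)=0$. These are the properties of $W$ used in \cite{B}, without the growth of order $p>3$.

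By \eqref{W1} and \eqref{W3}, $W(\cdot,\nu)$ vanishes on $SO(3)$. Together with \eqref{W2}, this gives $Q_3(G,\nu)=Q_3(\sym G,\nu)\ge c|\sym G|^2$. For $H\in\R^{2\times2}$ and $d\in\R^2$ we define
\begin{equation}\label{eq:Q2}
[H,d]:=\begin{pmatrix}H&d\\0&-\tr H\end{pmatrix},\qquad \Qi(H,\nu):=\min_{d\in\R^2}Q_3([H,d],\nu).
\end{equation}
The minimizer is unique, linear in $H$ and continuous in $\nu$. The value $\Qi(H,\nu)$ is also the minimum of $Q_3(G,\nu)$ over all traceless $G$ with $G''=H$, so it agrees with the definition in \cite{B}.

To include magnetostriction, we fix $\kappa\in\R$, \emph{with $\kappa=0$ if $\beta<4$}, and set
\[
K(\nu):=\nu\otimes\nu-\tfrac13\Id,\qquad W_h(F,\nu):=W\big(\exp(-\kappa\eps K(\nu))F,\nu\big).
\]
The model \eqref{eq:intro} is the case $\kappa=0$. The density $W_h$ satisfies \eqref{W1}. Moreover, $\exp(-\kappa\eps K)(\Id+\eps G)=\Id+\eps(G-\kappa K)+O(\eps^2(1+|G|))$. Hence \eqref{W2} and \eqref{W3} give
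\begin{gather}
\dist^2(F;SO(3))\le C\big(W_h(F,\nu)+\eps^2\big),\label{eq:coer}\\
\big|\eps^{-2}W_h(\Id+\eps G,\nu)-\tfrac12Q_3(G-\kappa K(\nu),\nu)\big|\le\omega_1(\eps+\eps|G|)\,(1+|G|^2),\label{eq:taylor}
\end{gather}
with $\omega_1(t):=C(\omega(Ct)+t)$.

We rescale by $y(x):=w(x',hx_3)$. The class of admissible states is
\[
\cQ_h:=\{(y,m):\ y\in\cY_h,\ m\colon D^y\to\Sph\text{ measurable},\ m\circ y\in W^{1,1}(\Omega;\R^3)\}.
\]
For $(y,m)\in\cQ_h$, we define $\nabla m$ almost everywhere on $D^y$ by
\begin{equation}\label{eq:gradm}
\nabla_h(m\circ y)=(\nabla m\circ y)\,\nabla_hy .
\end{equation}
The energy is
\begin{equation}\label{eq:Eh}
E_h(y,m):=\frac1{\eps^2}\int_\Omega W_h(\nabla_hy,m\circ y)\,dx+\frac\alpha h\int_{D^y}|\nabla m|^2\,d\xi+\frac1{2h}\int_{\R^3}|\nabla\psi_m|^2\,d\xi,
\end{equation}
where $\psi_m\in\dot H^1(\R^3)$ is the weak solution of $\Delta\psi_m=\operatorname{div}(\chi_{D^y}m)$. The three terms are denoted by $\Eel_h$, $\Eex_h$ and $\Ema_h$. Each of them is invariant under $(y,m)\mapsto(T\circ y,Q^\top m\circ T^{-1})$, where $T(\xi)=Q^\top\xi-c$ is a rigid motion.

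\begin{proposition}[Eulerian states]\label{prop:euler}
Let $y\in\cY_h$, and assume one of the following:
\begin{enumerate}
\item[(a)] $y\in W^{1,p}(\Omega;\R^3)$ for some $p>3$, and $U:=\Omega^y$;
\item[(b)] $y$ is continuous and injective in $\Omega$ and has the property (N), and $U:=y(\Omega)$.
\end{enumerate}
Then $U$ is open and equals $D^y$ up to a null set. For every $m\in W^{1,2}(U;\Sph)$ we have $(y,m)\in\cQ_h$, and \eqref{eq:gradm} gives the distributional gradient of $m$.
\end{proposition}

\begin{proof}
In case (b), $U$ is open by invariance of domain. In both cases, $|U\triangle D^y|=0$ by the property (N). The map $y$ sends almost every line into $U$: this is Lemma \ref{lem:lines} in case (a), and it is immediate in case (b). Now apply Lemma \ref{lem:chain}.
\end{proof}

By (a), every finite-energy state of \cite{B} belongs to $\cQ_h$, and for $\kappa=0$ its energy in \cite{B} equals \eqref{eq:Eh}.

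\subsection{Main results}
The set $\cA_\beta$ of limiting states $q$ is given by the following table, in which $\lambda\in W^{1,2}(S;\Sph)$, $u\in W^{1,2}(S;\R^2)$ and $v\in W^{2,2}(S)$. The table also associates with $q$ a surface $y$, a frame $R$, a membrane strain $e$ and a curvature $B$.
\[
\begin{array}{c|l|cccc}
&\quad q&y&R&e&B\\ \hline
\beta=2&(y,\lambda),\ y\in\Wiso&y&R_y&0&\II_y\\
2<\beta<4&(v,\lambda),\ \det(\nabla')^2v=0&z_0&\Id&0&-(\nabla')^2v\\
\beta\ge4&(u,v,\lambda)&z_0&\Id&e(u,v)&-(\nabla')^2v
\end{array}
\]
With $b:=Re_3$ and $\nu:=R^\top\lambda$, the limiting energy is
\begin{equation}\label{eq:E}
\begin{split}
E(q):={}&\frac12\int_S\Qi\big(e-\kappa K(\nu)'',\nu\big)\,dx'+\frac1{24}\int_S\Qi(B,\nu)\,dx'\\
&+\alpha\int_S|\nabla'\lambda|^2\,dx'+\frac12\int_S(\lambda\cdot b)^2\,dx'.
\end{split}
\end{equation}
We write $\Eel(q)$ for the first line. Its first term vanishes if $\beta<4$. For $(y_h,m_h)\in\cQ_h$, the notation $(y_h,m_h)\to q$ means that
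\begin{equation}\label{eq:conv}
\begin{gathered}
y_h\to y\ \text{in }W^{1,2}(\Omega;\R^3),\qquad m_h\circ y_h\to\lambda\ \text{in }L^r(\Omega;\R^3)\text{ for all }1\le r<\infty,\\
\cV_h(y_h)\to v\ \text{in }W^{1,2}(S)\ \text{ if }\beta>2,\qquad \cU_h(y_h)\wk u\ \text{in }W^{1,2}(S;\R^2)\ \text{ if }\beta\ge4 .
\end{gathered}
\end{equation}

\begin{theorem}[Compactness and lower bound]\label{thm:lower}
Let $\beta\ge2$ and assume \eqref{W1}--\eqref{W3}. Let $(y_h,m_h)\in\cQ_h$ satisfy $E_h(y_h,m_h)\le C$. Then there are rigid motions $T_h(\xi)=Q_h^\top\xi-c_h$, with $Q_h=\Id$ if $\beta=2$, and a state $q\in\cA_\beta$ such that, along a subsequence,
\[
(\tilde y_h,\tilde m_h):=(T_h\circ y_h,\,Q_h^\top m_h\circ T_h^{-1})\to q .
\]
Moreover, $E(q)\le\liminf_{h\to0^+}E_h(y_h,m_h)$.
\end{theorem}

For $\beta>2$ we set $\cA_\beta^*:=\cA_\beta$. We let $\cA_2^*$ consist of those $(y,\lambda)\in\cA_2$ for which $y$ is a strong $W^{2,2}$-limit of maps in $\Wiso$ that are injective on $\overline S$.

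\begin{theorem}[Optimality of the lower bound]\label{thm:upper}
Let $\beta\ge2$ and assume \eqref{W1}--\eqref{W3}. If $2<\beta<4$, assume that $S$ is simply connected. For every $q\in\cA_\beta^*$ there are, for small $h$, states $(y_h,m_h)\in\cQ_h$ such that
\[
(y_h,m_h)\to q\qquad\text{and}\qquad\lim_{h\to0^+}E_h(y_h,m_h)=E(q).
\]
Each $y_h$ is a smooth embedding of $\overline\Omega$, and $m_h\in W^{1,2}(y_h(\Omega);\Sph)$. If $\beta\ge4$, then $\cU_h(y_h)\to u$ strongly in $W^{1,2}$.
\end{theorem}

\begin{remark}[Examples]
The function $W(F):=|F|^2-3-2\log\det F$, set to $+\infty$ for $\det F\le0$, satisfies \eqref{W1}--\eqref{W3}. On $\{\det F=1\}$ it is the neo-Hookean density, which has quadratic growth. If $S$ is convex and contains the origin, the dilations $t^{-1}y(t\,\cdot)$, $t\uparrow1$, show that $\cA_2^*$ includes every isometry that is injective in the open set $S$. The class also includes surfaces with self-contact, such as cylinders over plane curves that are $W^{2,2}$-limits of simple curves parametrized by arc length.
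\end{remark}

\subsection{$\Gamma$-convergence}
The rigid motions in Theorem \ref{thm:lower} are needed only for compactness. We extend $E$ by $+\infty$ to limits in \eqref{eq:conv} that do not belong to $\cA_\beta$. For $\beta>2$, the condition $y=z_0$ remains part of the notion of convergence.

\begin{corollary}[$\Gamma$-convergence]\label{cor:gamma}
Under the assumptions of Theorem \ref{thm:upper}, the following holds.
\begin{enumerate}
\item[(i)] If $(y_h,m_h)\to q$, then $E(q)\le\liminf_{h\to0^+}E_h(y_h,m_h)$.
\item[(ii)] Every $q\in\cA^*_\beta$ has a recovery sequence.
\end{enumerate}
Thus $E$ is the $\Gamma$-limit of $(E_h)$ for every $\beta>2$. For $\beta=2$, it is the $\Gamma$-limit at every point outside $\cA_2\setminus\cA_2^*$.
\end{corollary}

\section{Compactness and lower bound}\label{sec:lower}

In this section, $(y_h,m_h)\in\cQ_h$ and $n_h:=m_h\circ y_h$. The results on the two magnetic energies use only the following property of the deformations:
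\begin{equation}\label{eq:strong}
\nabla_hy_h\to R\ \text{ in }L^2(\Omega;\R^{3\times3})\quad\text{for some measurable }R\colon S\to SO(3).
\end{equation}

\subsection{Compactness}

\begin{proposition}[Compactness of magnetizations]\label{prop:mag}
Assume \eqref{eq:strong} and $\Eex_h(y_h,m_h)\le C$. Then there is $\lambda\in W^{1,2}(S;\Sph)$ such that, along a subsequence, $n_h\to\lambda$ in $L^r(\Omega;\R^3)$ for all $r<\infty$ and
\[
\alpha\int_S|\nabla'\lambda|^2\,dx'\le\liminf_{h\to0^+}\Eex_h(y_h,m_h).
\]
\end{proposition}

\begin{proof}
Set $H_h:=\nabla m_h\circ y_h$. By \eqref{eq:cov}, $\Eex_h=\alpha\|H_h\|_{L^2(\Omega)}^2$, so $H_h\wk H$ in $L^2$ along a subsequence. By \eqref{eq:gradm} and \eqref{eq:strong},
\[
\nabla_hn_h=H_h\nabla_hy_h\wk HR\quad\text{in }L^1(\Omega).
\]
In particular, $(n_h)$ is bounded in $W^{1,1}(\Omega)$ and $\partial_3n_h\to0$ in $L^1$. Since $|n_h|=1$, a further subsequence converges in every $L^r$ to a map $\lambda\colon S\to\Sph$. Its gradient $\nabla'\lambda$ consists of the first two columns of $HR$, so $|\nabla'\lambda|\le|HR|=|H|$. We conclude by lower semicontinuity of the $L^2$-norm.
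\end{proof}

\subsection{Lower bound}
We begin with the magnetostatic energy.

\begin{lemma}[Tangential derivatives of potentials]\label{lem:tang}
Assume \eqref{eq:strong}. Let $a_h\in\dot H^1(\R^3)$ satisfy $\|\nabla a_h\|^2_{L^2(\R^3)}\le Ch$. Then $\nabla a_h\circ y_h$ is bounded in $L^2(\Omega)$, and each of its weak cluster points $g$ is parallel to $b:=Re_3$ almost everywhere.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:cov}. The same formula and the Sobolev inequality give
\[
\|a_h\circ y_h\|_{L^6(\Omega)}\le h^{-1/6}\|a_h\|_{L^6(\R^3)}\le Ch^{1/3}.
\]
For $\varphi\in C_c^\infty(\Omega)$ and $i=1,2$, Lemma \ref{lem:chain} yields
\[
\int_\Omega\varphi\,(\nabla a_h\circ y_h)\cdot\partial_iy_h\,dx=-\int_\Omega(a_h\circ y_h)\,\partial_i\varphi\,dx\to0 .
\]
By \eqref{eq:strong}, the left-hand side tends to $\int_\Omega\varphi\,g\cdot Re_i\,dx$ along the relevant subsequence. Hence $g\cdot Re_1=g\cdot Re_2=0$.
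\end{proof}

\begin{proposition}[Convergence of the magnetostatic energy]\label{prop:stray}
Assume \eqref{eq:strong}, and let $n_h\to\lambda$ in $L^2(\Omega;\R^3)$ with $\lambda\colon S\to\Sph$. Then
\[
\lim_{h\to0^+}\Ema_h(y_h,m_h)=\frac12\int_S(\lambda\cdot b)^2\,dx',\qquad b:=Re_3 .
\]
\end{proposition}

\begin{proof}
Let $M_h:=\chi_{D^{y_h}}m_h$ and $\psi_h:=\psi_{m_h}$. The Helmholtz decomposition provides a divergence-free field $\Lambda_h\in\dot H^1(\R^3;\R^3)$ such that
\begin{equation}\label{eq:helm}
M_h=\nabla\psi_h+\curl\Lambda_h,\qquad \|\nabla\psi_h\|_{L^2}^2+\|\nabla\Lambda_h\|_{L^2}^2=\|M_h\|_{L^2}^2=h|S| .
\end{equation}
We apply Lemma \ref{lem:tang} to $\psi_h$ and to the components of $\Lambda_h$. Every subsequence has a further subsequence along which
\[
\nabla\psi_h\circ y_h\wk\gamma b,\qquad \nabla\Lambda_h\circ y_h\wk k\otimes b\qquad\text{in }L^2(\Omega),
\]
for some $\gamma\in L^2(\Omega)$ and $k\in L^2(\Omega;\R^3)$. Then $(\curl\Lambda_h)\circ y_h\wk b\times k$. Composing the first identity in \eqref{eq:helm} with $y_h$ and passing to the limit, we get $\lambda=\gamma b+b\times k$. Therefore $\gamma=\lambda\cdot b$.

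This determines the limit, so the whole sequence $\nabla\psi_h\circ y_h$ converges weakly to $(\lambda\cdot b)b$. Testing the equation for $\psi_h$ with $\psi_h$ and using \eqref{eq:cov}, we obtain
\[
\Ema_h(y_h,m_h)=\frac1{2h}\int_{\R^3}M_h\cdot\nabla\psi_h\,d\xi=\frac12\int_\Omega n_h\cdot(\nabla\psi_h\circ y_h)\,dx\to\frac12\int_S(\lambda\cdot b)^2\,dx'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We pass to a subsequence along which $E_h(y_h,m_h)$ converges to its lower limit. By \eqref{eq:coer}, Proposition \ref{prop:FJM} applies and provides the rigid motions. They do not change the energy, so we drop the tildes. Now \eqref{eq:strong} holds, and Proposition \ref{prop:mag} provides $\lambda$. Thus $(y_h,m_h)\to q$ for some $q\in\cA_\beta$. In view of Propositions \ref{prop:mag} and \ref{prop:stray}, it remains to bound the elastic energy.

Let $R_h$, $G_h$ and $G$ be as in Proposition \ref{prop:FJM}, and let $\chi_h$ be the characteristic function of $\{|G_h|\le\eps^{-1/2}\}$. Then $\chi_h\to1$ in measure and $\chi_hG_h\wk G$ in $L^2$. Expanding $\det(\Id+\eps G_h)=1$, we find $\chi_h|\tr G_h|\le C\eps|G_h|^2$, which tends to zero in $L^1$. Hence $\tr G=0$.

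The maps $\nu_h:=R_h^\top n_h$ converge in measure to $\nu=R^\top\lambda$. By frame indifference, $W_h(\nabla_hy_h,n_h)=W_h(\Id+\eps G_h,\nu_h)$. So \eqref{eq:taylor} gives
\[
\Eel_h(y_h,m_h)\ge\frac12\int_\Omega\big|(\mathbb C^{\nu_h})^{1/2}\chi_h(G_h-\kappa K(\nu_h))\big|^2\,dx-C\omega_1(\eps+\eps^{1/2}).
\]
The tensors $(\mathbb C^{\nu_h})^{1/2}$ are bounded and converge in measure. Therefore the field inside the norm converges weakly in $L^2$ to $(\mathbb C^\nu)^{1/2}(G-\kappa K(\nu))$. Since $G-\kappa K(\nu)$ is traceless and $G''=G_0+x_3B$,
\begin{align*}
\liminf_{h\to0^+}\Eel_h(y_h,m_h)&\ge\frac12\int_\Omega\Qi\big(G''-\kappa K(\nu)'',\nu\big)\,dx\\
&=\frac12\int_S\Qi\big(G_0-\kappa K(\nu)'',\nu\big)\,dx'+\frac1{24}\int_S\Qi(B,\nu)\,dx'.
\end{align*}
For $\beta\ge4$ this equals $\Eel(q)$, because $\sym G_0=e(u,v)$. For $\beta<4$ we discard the first term, which is nonnegative.
\end{proof}

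\section{Optimality of the lower bound}\label{sec:upper}

We first thicken a suitable sequence of smooth surfaces, and then construct such surfaces in each regime. In this section, $\nabla$ applied to a function of $x'$ stands for $\nabla'$, and $\|\cdot\|_r$ is the norm of $L^r(S)$.

For a map $\phi_h\in C^\infty(\R^2;\R^3)$ that is an immersion on $\overline S$, we put
\[
A_h:=(\nabla\phi_h)^\top\nabla\phi_h-\Id,\qquad N_h:=\frac{\partial_1\phi_h\times\partial_2\phi_h}{|\partial_1\phi_h\times\partial_2\phi_h|},\qquad \II_h:=(\nabla\phi_h)^\top\nabla N_h .
\]
Let $q\in\cA_\beta$, with associated $y$, $R$, $e$ and $B$. We call $(\phi_h)$ a sequence of \emph{mid-surfaces for $q$} if, for some $c,C>0$,
\begin{gather}
\phi_h\to y\text{ in }W^{1,2}(S),\qquad|\phi_h(x')-\phi_h(z')|\ge c|x'-z'|-Ch\quad\text{for }x',z'\in\overline S,\label{S1}\\
\|A_h\|_\infty+h\|\nabla^2\phi_h\|_\infty+h^2\|\nabla^3\phi_h\|_\infty\to0,\label{S2}\\
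A_h/(2\eps)\to e\quad\text{and}\quad\II_h/\delta\to B\quad\text{in }L^2(S),\label{S3}\\
\|\nabla^2\phi_h\|_2\le C\delta,\qquad\|\nabla A_h\|_2+h\|\nabla^3\phi_h\|_2=o(\delta).\label{S4}
\end{gather}

\begin{proposition}[Incompressible thickening]\label{prop:thick}
Let $(\phi_h)$ be a sequence of mid-surfaces for $q$, and let $d_0,d_1\in C_c^\infty(S;\R^2)$. For small $h$ there are smooth embeddings $y_h\in\cY_h$ of $\overline\Omega$ such that $y_h\to y$ in $W^{1,2}(\Omega)$ and
\begin{equation}\label{eq:avg}
\Big\|\int_Iy_h\,dx_3-\phi_h\Big\|_{W^{1,2}(S)}=o(\eps).
\end{equation}
The maps $m_h:=\lambda\circ y_h^{-1}$ belong to $W^{1,2}(y_h(\Omega);\Sph)$, and
\begin{equation}\label{eq:limE}
\lim_{h\to0^+}E_h(y_h,m_h)=E(q)-\Eel(q)+\frac12\int_\Omega Q_3\big([e+x_3B,d_0+x_3d_1]-\kappa K(\nu),\nu\big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Set $s_h:=|\nabla^2\phi_h|$ and $P_h:=(\nabla\phi_h|N_h)$. Let $\hat A_h\in\R^{3\times3}$ be $A_h$ bordered by zeros. The polar decomposition of $P_h$ is $P_h=O_h(\Id+\hat A_h)^{1/2}$, with $O_h\in SO(3)$. By \eqref{S1} and \eqref{S2}, the maps $P_h$ are uniformly bounded, and both $P_h$ and $O_h$ converge to $R$ in $L^2$. We write $\mathcal L:=L^2(S;C^0([-1,1]))$.

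\textbf{Step 1.} We start with a compressible ansatz. For $(x',t)\in\overline S\times[-1,1]$, define
\[
\bar y_h:=\phi_h+htN_h+h\eps\zeta_h,\qquad\zeta_h:=\nabla\phi_h\big(td_0+\tfrac12t^2d_1\big).
\]
Then $\bar F_h:=(\nabla'\bar y_h|h^{-1}\partial_t\bar y_h)=P_h+\eps Y_h$, where
\[
Y_h:=\big(t\delta^{-1}\nabla N_h+h\nabla'\zeta_h\,\big|\,\nabla\phi_h(d_0+td_1)\big).
\]
We have $|\nabla N_h|\le Cs_h$, $|\nabla^2N_h|\le C(|\nabla^3\phi_h|+s_h^2)$, $|\nabla'\zeta_h|\le C(1+s_h)$ and $|(\nabla')^2\zeta_h|\le C(1+s_h+|\nabla^3\phi_h|)$. Consequently,
\begin{equation}\label{eq:Y}
\eps|Y_h|\le C(hs_h+\eps),\qquad\eps|\nabla'Y_h|\le C\big(h|\nabla^3\phi_h|+hs_h^2+\eps(1+s_h)\big).
\end{equation}
Define $\bar G_h$ by
\[
\Id+\eps\bar G_h:=O_h^\top\bar F_h=(\Id+\hat A_h)^{1/2}(\Id+\eps P_h^{-1}Y_h).
\]
Note that $P_h^{-1}=(\Id+\hat A_h)^{-1}P_h^\top$, that $P_h^\top\nabla N_h$ is $\II_h$ with a zero third row added, and that $h\nabla'\zeta_h\to0$ uniformly. Thus \eqref{S2}, \eqref{S3} and \eqref{eq:Y} give
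\begin{equation}\label{eq:Gbar}
\eps\bar G_h\to0\ \text{uniformly},\qquad\bar G_h\to\begin{pmatrix}e+tB&d_0+td_1\\0&0\end{pmatrix}\ \text{in }\mathcal L .
\end{equation}
It follows that $J_h:=\det\bar F_h=\det(\Id+\eps\bar G_h)$ satisfies
\begin{equation}\label{eq:J}
J_h\to1\ \text{uniformly},\qquad(J_h-1)/\eps\to\tr(e+tB)\ \text{in }\mathcal L .
\end{equation}
To estimate $\nabla'J_h$, write $J_h=\sqrt{\det(\Id+A_h)}+(\det(P_h+\eps Y_h)-\det P_h)$. Differentiating and using \eqref{eq:Y}, we get
\[
|\nabla'J_h|\le C\big(|\nabla A_h|+\eps|\nabla'Y_h|+\eps|Y_h|s_h\big)\le Cr_h,\qquad r_h:=|\nabla A_h|+h|\nabla^3\phi_h|+hs_h^2+\eps(1+s_h).
\]
By \eqref{S2}, \eqref{S4} and the bound $|\nabla A_h|\le Cs_h$,
\begin{equation}\label{eq:r}
\|r_h\|_2=o(\delta),\qquad h\|r_h\|_\infty\to0 .
\end{equation}

\textbf{Step 2.} We now enforce incompressibility. For small $h$ and $x\in\overline\Omega$, the equation
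\[
\int_0^{\eta_h(x)}J_h(x',t)\,dt=x_3
\]
has a unique solution $\eta_h(x)\in(-1,1)$, by \eqref{eq:J}. The implicit function theorem shows that $\eta_h$ is smooth on $\overline\Omega$, and
\begin{equation}\label{eq:eta}
\partial_3\eta_h=\frac1{J_h(x',\eta_h)},\qquad|\nabla'\eta_h|\le Cr_h,\qquad|\eta_h-x_3|\le\max_{|t|\le1}|J_h(x',t)-1| .
\end{equation}
Set $y_h(x):=\bar y_h(x',\eta_h(x))$. Then
\[
\nabla_hy_h=\bar F_h(x',\eta_h)\,L_h,\qquad L_h:=\begin{pmatrix}\Id&0\\h\nabla'\eta_h&\partial_3\eta_h\end{pmatrix},
\]
so that $\det\nabla_hy_h=1$. Recall that $h/\eps=1/\delta$. By \eqref{eq:J}--\eqref{eq:eta}, $L_h\to\Id$ uniformly and $(L_h-\Id)/\eps\to-\tr(e+x_3B)\,e_3\otimes e_3$ in $L^2(\Omega)$. Combining this with \eqref{eq:Gbar}, we obtain
\begin{equation}\label{eq:G}
\nabla_hy_h=O_h(\Id+\eps G_h),\qquad\eps G_h\to0\ \text{uniformly},\qquad G_h\to[e+x_3B,d_0+x_3d_1]\ \text{in }L^2(\Omega).
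\end{equation}
In particular, $\nabla_hy_h-P_h\to0$ uniformly, and \eqref{eq:strong} holds. Since $|y_h-\phi_h|\le Ch$, we also have $y_h\to y$ in $W^{1,2}(\Omega)$.

To prove \eqref{eq:avg}, let $\bar\eta_h:=\int_I\eta_h\,dx_3$. By \eqref{eq:J} and \eqref{eq:eta}, we have $\|\bar\eta_h\|_\infty\to0$, $\|\bar\eta_h\|_2\le C\eps$ and $|\nabla\bar\eta_h|\le Cr_h$. Hence
\[
\|h\bar\eta_hN_h\|_{W^{1,2}(S)}\le Ch\big(\eps+\|r_h\|_2+\|\bar\eta_h\|_\infty\|s_h\|_2\big)=o(\eps).
\]
The remaining term $h\eps\zeta_h(x',\eta_h)$ and its $x'$-gradient are bounded by $Ch\eps(1+s_h+r_h)$, which is uniformly $o(\eps)$.

\textbf{Step 3.} We show that $y_h$ is injective on $\overline\Omega$, by a local version of the argument in \cite[Theorem 5.5-1]{Ciarlet}. Let $w_h(X):=y_h(X',X_3/h)$ on $\overline{\Omega_h}$, and suppose that $w_h(X)=w_h(Z)$. Then $|\phi_h(X')-\phi_h(Z')|\le Ch$, so \eqref{S1} gives $|X-Z|\le Ch$.

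Since $S$ is a connected Lipschitz domain, $X$ and $Z$ are joined by a path in $\overline{\Omega_h}$ of length at most $C|X-Z|$, with $C$ independent of $h$. Along this path, $P_h$ varies by at most $Ch\|s_h\|_\infty=o(1)$. Thus $\nabla w_h=P_h(X')+o(1)$ on the path, uniformly in $X$ and $Z$. Integrating, we find
\[
|P_h(X')(X-Z)|\le o(1)\,|X-Z| .
\]
For small $h$, this forces $X=Z$. So $y_h$ is a smooth embedding, $m_h\in W^{1,2}(y_h(\Omega);\Sph)$, and $m_h\circ y_h=\lambda$.

\textbf{Step 4.} It remains to compute the energy. By \eqref{eq:G} and frame indifference, $W_h(\nabla_hy_h,\lambda)=W_h(\Id+\eps G_h,O_h^\top\lambda)$, and $O_h^\top\lambda\to\nu$ in measure. Then \eqref{eq:taylor} and \eqref{eq:G} show that $\Eel_h(y_h,m_h)$ converges to the last term in \eqref{eq:limE}. Next,
\[
\Eex_h(y_h,m_h)=\alpha\int_\Omega\big|(\nabla'\lambda|0)(\Id+\eps G_h)^{-1}\big|^2\,dx\to\alpha\int_S|\nabla'\lambda|^2\,dx'.
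\]
The magnetostatic energy converges by Proposition \ref{prop:stray}.
\end{proof}

We will use twice the following form of the Poincar\'e and Sobolev inequalities in the plane. If $D$ is a disc of radius $r$ and $\theta\in W^{2,2}(D;\R^3)$, there is an affine map $l$ such that
\begin{equation}\label{eq:affine}
\|\theta-l\|_{L^\infty(D)}+\|\nabla\theta-\nabla l\|_{L^2(D)}\le Cr\|\nabla^2\theta\|_{L^2(D)}.
\end{equation}
Recall also that, since $S$ is Lipschitz,
\begin{equation}\label{eq:thickS}
|B(x,r)\cap S|\ge cr^2\qquad\text{for }x\in\overline S\text{ and }0<r\le2\operatorname{diam}S .
\end{equation}

\begin{lemma}[Distances under isometries]\label{lem:bilip}
Let $\theta\in W^{2,2}_{\mathrm{loc}}(\R^2;\R^3)$ satisfy $\theta|_S\in\Wiso$. For $x,z\in\overline S$ and $r:=|x-z|>0$, we have
\[
|\theta(x)-\theta(z)|\ge r\big(1-C\|\nabla^2\theta\|_{L^2(B(x,2r))}\big),
\]
where $C$ depends only on $S$.
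\end{lemma}

\begin{proof}
Apply \eqref{eq:affine} on $D:=B(x,2r)$, and put $\mu:=\|\nabla^2\theta\|_{L^2(D)}$. By \eqref{eq:thickS}, there is a point of $D\cap S$ at which $\nabla\theta$ is a linear isometry and $|\nabla\theta-\nabla l|\le C\mu$. Hence $|l(x)-l(z)|\ge r(1-C\mu)$. The claim follows because $|\theta-l|\le Cr\mu$ on $D$.
\end{proof}

\begin{proposition}[Mid-surfaces]\label{prop:mid}
A state $q\in\cA_\beta$ has a sequence of mid-surfaces in each of the following cases.
\begin{enumerate}
\item[(a)] $\beta=2$ and $y$ is injective on $\overline S$.
\item[(b)] $2<\beta<4$, $S$ is simply connected and $v\in W^{1,\infty}(S)$. In this case we can arrange that $\phi_h^3/\delta\to v$ in $W^{1,2}(S)$.
\item[(c)] $\beta\ge4$ and $u$, $v$ are restrictions of smooth, compactly supported functions on $\R^2$. In this case we can take $\phi_h=(x'+\eps u,\delta v)$.
\end{enumerate}
\end{proposition}

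\begin{proof}
In case (c), we have $\delta^2\le\eps$ and
\[
A_h=2\eps\sym\nabla u+\eps^2(\nabla u)^\top\nabla u+\delta^2\nabla v\otimes\nabla v .
\]
Hence $A_h$ and $\nabla A_h$ are $O(\eps)$, and $A_h/(2\eps)\to e(u,v)$. Moreover, $\phi_h-z_0$ is $O(\delta)$ in $C^3(\R^2)$, and $(\II_h)_{ij}/\delta=-\partial_{ij}\phi_h\cdot N_h/\delta\to-\partial_{ij}v$. This gives \eqref{S1}--\eqref{S4}. We treat (a) and (b) together.

\textbf{Step 1.} Fix a bounded linear extension operator from $W^{2,2}(S)$ to $W^{2,2}(\R^2)$. In case (a), where $\delta=1$, let $\theta_h$ be the extension of $y$. In case (b), let $\theta_h:=(x'+\delta^2U_\delta,\delta v)$, with $U_\delta$ from Proposition \ref{prop:MA}(b) and with $U_\delta$ and $v$ extended. In both cases $\theta_h|_S\in\Wiso$, and
\[
\delta^{-1}\nabla^2\theta_h\to\Xi\quad\text{in }L^2(\R^2),
\]
where $\Xi=\nabla^2y$ in case (a) and $\Xi=e_3\otimes\nabla^2v$ in case (b).

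Let $\rho_h:=h^{-2}\rho(\cdot/h)$, where $\rho\ge0$ is a radial mollifier supported in the unit disc. Define
\[
\phi_h:=\rho_h*\theta_h,\qquad\sigma_h(x):=\frac1{h\delta}\|\nabla^2\theta_h\|_{L^2(B(x,h))}.
\]
The functions $\delta^{-2}|\nabla^2\theta_h|^2$ converge in $L^1(\R^2)$. Hence so do the functions $\sigma_h^2$, and $h\sigma_h\to0$ uniformly. In particular, $\eps\sigma_h\to0$ uniformly. The Cauchy--Schwarz and Poincar\'e inequalities give
\begin{equation}\label{eq:moll}
|\nabla^2\phi_h|+h|\nabla^3\phi_h|\le C\delta\sigma_h,\qquad\frac1{h^2}\int_{B(x,h)}|\nabla\theta_h(z)-\nabla\phi_h(x)|^2\,dz\le C\eps^2\sigma_h(x)^2 .
\end{equation}

\textbf{Step 2.} We estimate the metric. By \eqref{eq:thickS} and \eqref{eq:moll}, for $x\in S$ the matrix $\nabla\phi_h(x)$ lies within $C\eps\sigma_h(x)$ of a linear isometry. Thus $\nabla\phi_h$ is uniformly bounded on $S$, and
\begin{equation}\label{eq:rough}
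|A_h|\le C\eps\sigma_h,\qquad|\nabla A_h|\le C\delta\sigma_h\qquad\text{in }S .
\end{equation}
Together with \eqref{eq:moll}, this proves \eqref{S2}.

If $B(x,h)\subset S$, these bounds improve. Put $D(z):=\nabla\theta_h(z)-\nabla\phi_h(x)$, so that $\int\rho_h(x-z)D(z)\,dz=0$. On $B(x,h)$ we have $(\nabla\theta_h)^\top\nabla\theta_h=\Id$ and $\sym((\nabla\theta_h)^\top\partial_k\nabla\theta_h)=0$. Therefore
\[
A_h(x)=-\int\rho_h(x-z)\,D^\top D\,dz,\qquad\partial_kA_h(x)=-2\sym\int\rho_h(x-z)\,D^\top\partial_k\nabla\theta_h\,dz .
\]
By \eqref{eq:moll}, $|A_h(x)|\le C\eps^2\sigma_h(x)^2$ and $|\nabla A_h(x)|\le C\eps\delta\sigma_h(x)^2$. On the layer $S_h:=\{x\in S:\dist(x;\partial S)<h\}$ we use \eqref{eq:rough} instead. Since $|S_h|\to0$ and $(\sigma_h^2)$ is equi-integrable,
\[
\eps^{-1}\|A_h\|_2+\delta^{-1}\|\nabla A_h\|_2\le C\|\eps\sigma_h\|_\infty\|\sigma_h\|_2+C\|\sigma_h\|_{L^2(S_h)}\to0 .
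\]

\textbf{Step 3.} We check the remaining properties. We have $\phi_h\to y$ in $W^{1,2}(S)$, and in case (b) also $\phi_h^3/\delta=\rho_h*v\to v$ in $W^{1,2}(S)$. So $N_h\to b$ in measure. Since $\delta^{-1}\nabla^2\phi_h\to\Xi$ in $L^2$,
\[
\delta^{-1}(\II_h)_{ij}=-\delta^{-1}\partial_{ij}\phi_h\cdot N_h\to-\Xi_{ij}\cdot b=B_{ij}\quad\text{in }L^2(S).
\]
The kernels $h\nabla\rho_h$ are bounded in $L^1$, have zero mean and are supported in $B(0,h)$. Hence $h\delta^{-1}\nabla^3\phi_h=(h\nabla\rho_h)*(\delta^{-1}\nabla^2\theta_h)\to0$ in $L^2$. This completes the proof of \eqref{S3} and \eqref{S4}.

Finally, convolution with $\rho_h$ preserves affine maps, so \eqref{eq:affine} gives $|\phi_h-\theta_h|\le Ch$. To obtain \eqref{S1}, it suffices to show that $|\theta_h(x)-\theta_h(z)|\ge c|x-z|$ on $\overline S$. In case (b), this follows from Lemma \ref{lem:bilip}, because $\|\nabla^2\theta_h\|_{L^2(\R^2)}\le C\delta\to0$. In case (a), the lemma gives the inequality when $|x-z|$ is below some $r_0>0$. For $|x-z|\ge r_0$, it follows from the continuity and injectivity of $y$ on the compact set $\overline S$.
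\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose first that $q$ falls under one of the cases of Proposition \ref{prop:mid}. For any $d_0$ and $d_1$, Proposition \ref{prop:thick} gives states with the required regularity. By \eqref{eq:avg}, they converge to $q$, and all the convergences in \eqref{eq:conv} are strong.

Since $K(\nu)$ is symmetric and traceless, the last term in \eqref{eq:limE} equals
\[
\frac12\int_SQ_3\big([e-\kappa K(\nu)'',\,d_0-2\kappa\nu^3\nu'],\nu\big)\,dx'+\frac1{24}\int_SQ_3([B,d_1],\nu)\,dx'.
\]
This expression is continuous in $(d_0,d_1)\in L^2\times L^2$, and its minimum over that space is $\Eel(q)$, by \eqref{eq:Q2}. So suitable $d_0,d_1\in C_c^\infty(S;\R^2)$ make the limit in \eqref{eq:limE} arbitrarily close to $E(q)$.

A general $q\in\cA_\beta^*$ is a limit of such states with the same $\lambda$, where $y$ and $v$ converge strongly in $W^{2,2}$ and $u$ converges strongly in $W^{1,2}$. This holds by definition for $\beta=2$, by Proposition \ref{prop:MA}(a) for $2<\beta<4$, and by the density of smooth functions for $\beta\ge4$. Along such a sequence, $e$ and $B$ converge in $L^2$ and $R$ converges in measure. Hence $E$ converges. The strong convergences in \eqref{eq:conv} are metrizable, so a diagonal argument concludes the proof.
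\end{proof}

\section{$\Gamma$-convergence}\label{sec:gamma}

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
Claim (ii) is Theorem \ref{thm:upper}. For (i), we may assume that the energies converge to a finite limit. Theorem \ref{thm:lower} provides $Q_h$, $c_h$ and a limit $\tilde q\in\cA_\beta$ of $(\tilde y_h,\tilde m_h)$, with $E(\tilde q)\le\lim E_h(y_h,m_h)$. It suffices to show that $q\in\cA_\beta$ and $E(q)=E(\tilde q)$.

If $\beta=2$, then $Q_h=\Id$. So $\lambda=\tilde\lambda$, and $y$ is a translate of $\tilde y$, which proves the claim.

Let $\beta>2$. Both $\nabla'\tilde y_h$ and $\nabla'y_h=Q_h\nabla'\tilde y_h$ converge to $(e_1|e_2)$. Hence $Q_h\to\Id$ and $\lambda=\tilde\lambda$. Set $\Phi_h:=\int_Iy_h\,dx_3$, $u_h:=\cU_h(y_h)$ and $v_h:=\cV_h(y_h)$, and define $\tilde\Phi_h$, $\tilde u_h$ and $\tilde v_h$ in the same way from $\tilde y_h$. The third row of the identity $\nabla'\Phi_h=Q_h\nabla'\tilde\Phi_h$ reads
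\[
\nabla'v_h=\delta^{-1}(Q_h^{31},Q_h^{32})\,\nabla'\tilde\Phi_h'+Q_h^{33}\nabla'\tilde v_h .
\]
Here $\nabla'\tilde\Phi_h'\to\Id$ in $L^2(S)$. Integrating over $S$, we see that the vectors $\delta^{-1}(Q_h^{31},Q_h^{32})$ are bounded. Passing to the limit along a subsequence, we find that $\nabla'v-\nabla'\tilde v$ is constant. So $v\in W^{2,2}(S)$ and $(\nabla')^2v=(\nabla')^2\tilde v$. This settles the case $\beta<4$.

For $\beta\ge4$, we also have
\[
\frac{(\nabla'\Phi_h)^\top\nabla'\Phi_h-\Id}{2\eps}=\sym\nabla'u_h+\frac\eps2(\nabla'u_h)^\top\nabla'u_h+\frac{h^{\beta/2-2}}2\nabla'v_h\otimes\nabla'v_h\wk e(u,v)\quad\text{in }L^1(S).
\]
The left-hand side does not change when $\Phi_h$ is replaced by $\tilde\Phi_h$. Therefore $e(u,v)=e(\tilde u,\tilde v)$, and $E(q)=E(\tilde q)$.
\end{proof}

\end{document}
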